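\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\pre}{\rightsquigarrow}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Denominator fans for graph Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~Manneville and V.~Pilaud asked whether the denominator vectors of a Laurent phenomenon algebra, taken in an arbitrary initial cluster, support a complete simplicial fan realizing its cluster complex. They left the question open even for the graph Laurent phenomenon algebras of T.~Lam and P.~Pylyavskyy, which are the algebraic counterparts of graph associahedra.

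We settle it for all directed graphs and all initial clusters. For undirected graphs, the denominator vectors always support a complete simplicial fan, and this fan is polytopal. For directed graphs, they support a fan if and only if certain explicit Euler characteristics are positive. This fails for a graph on five vertices, so the general question has a negative answer, and the denominator conjecture does not extend to Laurent phenomenon algebras of finite type. The proofs rest on a shortest path formula for all denominators.

\medskip
\noindent
\textsc{keywords.} Laurent phenomenon algebras $\cdot$ denominator vectors $\cdot$ graph associahedra $\cdot$ polytopal fans.

\medskip
\noindent
\textsc{MSC classes.} 13F60, 52B12, 05E45.
\end{abstract}

\maketitle

\section{Introduction}

\para{Denominator vectors and cluster fans}
In a cluster algebra, every cluster variable is a Laurent polynomial in any chosen initial cluster~\cite{FZ02}. The exponents in its denominator form its \emph{denominator vector}, or \emph{$\bd$-vector}. In finite type and for a bipartite initial cluster, these vectors support a complete simplicial fan~\cite{FZ03}, which is the normal fan of a generalized associahedron~\cite{CFZ02}. This was extended to acyclic initial clusters by S.~Stella~\cite{Ste13}, to all initial clusters in type~$A$ by F.~Santos~\cite{CSZ15}, and to all initial clusters in types~$B$ and~$C$ by T.~Manneville and V.~Pilaud~\cite{MP17}. The algebraic side of this picture is the \emph{denominator conjecture} of S.~Fomin and A.~Zelevinsky~\cite{FZ07}, which predicts that distinct cluster monomials have distinct $\bd$-vectors. C.~Fu and S.~Geng confirmed it in finite type~\cite{FG24}.

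\para{Graph Laurent phenomenon algebras}
The \emph{Laurent phenomenon (LP) algebras} of T.~Lam and P.~Pylyavskyy~\cite{LP16a} extend cluster algebras by allowing exchange polynomials with more than two terms. Each directed graph~$G$ defines an LP algebra~$\cA(G)$ of finite type~\cite{LP16b}. When~$G$ is undirected, its cluster complex is the design nested complex of~$G$, and freezing one variable per connected component leaves the nested complex, which is dual to the graph associahedron~\cite{CD06}.

Much of the finite type theory of cluster algebras is now known for~$\cA(G)$. Its cluster complex is polytopal~\cite{DHV11, DMW19}, its cluster monomials form a basis~\cite{DKW24}, and its Laurent expansions and structure constants are positive~\cite{Gle26, GP26}. Its denominators are less well behaved. As observed in~\cite[Section~5.5]{MP17}, the exponent of an initial variable depends on the entire initial cluster, and it can be non-zero for a compatible variable. T.~Manneville and V.~Pilaud built their fans from a combinatorial substitute, the compatibility degree of two tubes. They asked whether the actual $\bd$-vectors of an LP algebra always support a complete simplicial fan realizing the cluster complex, and reported that they could neither prove nor disprove this for graphs.

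\para{Denominator fans}
In this paper, we compute all $\bd$-vectors of~$\cA(G)$ in all clusters (Theorem~\ref{thm:formula}) and use them to answer this question. For undirected graphs, we obtain both a fan and a polytope.

\begin{theorem}
\label{thm:A}
For any undirected graph~$G$ and any initial cluster of~$\cA(G)$, the $\bd$-vectors support a complete simplicial fan realizing the cluster complex, and this fan is the normal fan of a polytope.
\end{theorem}

For directed graphs, the answer depends on the initial cluster. We attach to each tube of this cluster an acyclic \emph{precedence relation} on its children. For a set~$Q$ of children, we let~$\chi(Q)$ be the alternating count of the directed paths of this relation in~$Q$. For a transitive relation, this is the Euler characteristic of the order complex of~$Q$.

\begin{theorem}
\label{thm:B}
For any directed graph~$G$ and any initial cluster of~$\cA(G)$, the following are equivalent:
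\begin{enumerate}[(i)]
\item the $\bd$-vectors support a complete simplicial fan realizing the cluster complex,
\item distinct cluster monomials have distinct $\bd$-vectors,
\item $\chi(Q) > 0$ for every non-empty set~$Q$ of children of every initial tube.
\end{enumerate}
\end{theorem}

Neither conclusion of Theorem~\ref{thm:A} extends to all LP algebras of finite type.

\begin{theorem}
\label{thm:C}
There is a directed graph on five vertices whose algebra has a cluster with linearly dependent $\bd$-vectors with respect to another cluster. There is also a directed graph, with an initial cluster, whose $\bd$-vectors support a complete simplicial fan that is not polytopal.
\end{theorem}

\para{Overview}
Section~\ref{sec:prelim} collects the facts that we use on fans, tubings and graph LP algebras. Section~\ref{sec:vectors} states the formula for the $\bd$-vectors and defines the precedence relation. Section~\ref{sec:examples} treats examples, including the one on five vertices. Section~\ref{sec:further} concerns polytopality and individual cluster variables. The longer proofs are postponed to Section~\ref{sec:proofs}.

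\section{Preliminaries}
\label{sec:prelim}

We write $a^+ = \max(a,0)$ and $a^- = \max(-a,0)$ for $a \in \R$. We denote by $\one_S$ the characteristic vector of a set~$S$, and by $[\,\cdot\,] \in \{0,1\}$ the truth value of a statement.

\subsection{Polyhedral fans}
\label{subsec:fans}

Vectors of~$\R^n$ indexed by the vertices of a simplicial complex \emph{support a complete simplicial fan realizing it} if every point of~$\R^n$ is, in exactly one way, a non-negative combination of them whose support is a face. The fan is \emph{polytopal} if it is the normal fan of a polytope. This holds if and only if some function~$\omega$ is linear on each cone and strictly convex across each wall, see~\cite[Lemma~2.1]{CFZ02}. Such a function satisfies $\sum_i \omega(v_i) \ge \omega(\sum_i v_i)$, with strict inequality unless all~$v_i$ lie in one cone.

\subsection{Tubings and the design nested fan}
\label{subsec:tubings}

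Let~$G$ be a directed graph on a finite set~$V$, without loops or multiple arcs. We regard an undirected edge as a pair of opposite arcs. Paths and walks are directed. The \emph{components} of~$S \subseteq V$ are the strongly connected components of the subgraph induced by~$S$, and a \emph{tube} is a set with exactly one component. A \emph{tubing} is a set of pairwise nested or disjoint tubes in which any pairwise disjoint tubes are the components of their union. A \emph{design tubing} is a pair~$(J,T)$, where $J \subseteq V$ and~$T$ is a tubing whose tubes lie in $I = V \ssm J$.

Suppose that $(J,T)$ is a maximal design tubing. Then the maximal tubes of~$T$ are the components of~$I$. Each $p \in T$ has a unique vertex~$r$, its \emph{root}, which lies in no smaller tube of~$T$. The components of~$p \ssm r$ belong to~$T$ and are called the \emph{children} of~$p$. See~\cite[Section~3]{LP16b}. It follows that
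\begin{equation}
\label{eq:root}
\text{any tube $U \subseteq I$ contains the root of the smallest tube of~$T$ that contains~$U$.}
\end{equation}

The vectors $-\be_v$ for~$v \in V$ and $\one_t$ for the tubes~$t$ support a complete unimodular fan realizing the complex of design tubings, called the \emph{design nested fan}. In the decomposition of~$g \in \R^V$, the coefficient of $-\be_v$ is $g_v^-$, and that of $\one_t$ is the measure of the set of~$s \ge 0$ for which~$t$ is a component of $\{v : g_v > s\}$. See~\cite[Section~2.3]{DKW24}. When~$G$ is undirected, this fan is polytopal by~\cite{DHV11}.

For a tube~$t$, we define
\[
\pi_t(g) = \sum_{v \in t} g_v^-, \qquad \mu_t(g) = \min_{v \in t} g_v^+, \qquad u_t(g) = \pi_t(g) - \mu_t(g).
\]
At most one of $\pi_t(g), \mu_t(g)$ is non-zero, so $\pi_t = u_t^+$ and $\mu_t = u_t^-$. Moreover, $\mu_t(g)$ is the total coefficient in~$g$ of the tubes containing~$t$. Hence these three functions are linear on each cone of the design nested fan.

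\subsection{Graph LP algebras}

The algebra~$\cA(G)$ has coefficient ring $\Z[A_v : v \in V]$. It is generated by the seed with variables~$X_v$ and exchange polynomials $F_v = A_v + \sum_{v \to z} X_z$. Add a \emph{sink}~$0$ with an arc $v \to 0$ from every~$v \in V$, and put $\bar V = V \cup \{0\}$. A \emph{forest} on~$S \subseteq V$ is a map $f : S \to \bar V$ without cycles such that each $v \to f(v)$ is an arc. Set
\begin{equation}
\label{eq:forest}
Y_S = \sum_{f \text{ forest on } S} \; \prod_{v \in S} \frac{X_{v,f(v)}}{X_v},
\qquad \text{where } X_{v,0} = A_v \text{ and } X_{v,z} = X_z \text{ for } z \in V.
\end{equation}
Let~$N$ be the $V \times V$ matrix with $N_{vv} = F_v/X_v$, with $N_{vz} = -1$ if $v \to z$, and with zeros elsewhere. Thus $NX = A$. We write~$N_S$ for its principal submatrix on~$S$.

\begin{theorem}[{\cite[Theorem~1.1 and Section~4]{LP16b}}]
The cluster variables of~$\cA(G)$ are the~$X_v$ for $v \in V$ and the~$Y_t$ for the tubes~$t$. The clusters are the sets $\{X_j : j \in J\} \cup \{Y_t : t \in T\}$ for the maximal design tubings~$(J,T)$. For any $S \subseteq V$, we have $Y_S = \det N_S = \prod_t Y_t$, where~$t$ ranges over the components of~$S$.
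\end{theorem}

A \emph{cluster monomial} is a monomial in the variables of one cluster. Setting $\bg(X_v) = -\be_v$ and $\bg(Y_t) = \one_t$ and extending additively, we obtain a bijection~$\bg$ from the cluster monomials to~$\Z^V$.

\section{Denominator vectors and precedence relations}
\label{sec:vectors}

From now on, we fix an initial cluster, given by a maximal design tubing~$(J,T)$, and we put $I = V \ssm J$.

\subsection{Denominator vectors}

Every non-zero~$Z \in \cA(G)$ is a Laurent polynomial in the initial cluster~\cite{LP16a}. For $j \in J$ and $c \in T$, let $d_j(Z)$ and $d_c(Z)$ be the opposites of the lowest exponents of~$X_j$ and of~$Y_c$ in~$Z$. These integers form the \emph{$\bd$-vector}~$\bd(Z)$, which satisfies $\bd(ZZ') = \bd(Z) + \bd(Z')$.

Given weights on the vertices, the \emph{weight} of a walk is the sum of the weights of its vertices, counted with multiplicity. The two ends of a closed walk count as one visit.

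\begin{definition}
\label{def:weights}
Let $c \in T$. Let $c = p_0 \subsetneq p_1 \subsetneq \dots \subsetneq p_m$ be the tubes of~$T$ containing~$c$, and let~$r_k$ be the root of~$p_k$.
\begin{enumerate}
\item All vertices of~$I$ other than $r_1, \dots, r_m$ have weight~$w_v = 0$. Put $w_{r_1} = 1$ and
\[
w_{r_k} = \big( w_{r_1} + \dots + w_{r_{k-1}} - \gamma_k \big)^+ \qquad \text{for } 2 \le k \le m,
\]
where~$\gamma_k$ is the least weight of a closed walk in~$p_k$ meeting both~$c$ and~$r_k$, the visits to~$r_k$ being ignored.
\item Put $H = \max(1, w_{r_1} + \dots + w_{r_m})$. For~$v \in I$, put $x_v = (H - \eta_v)^+$, where $\eta_v \in [0,\infty]$ is the least weight of a path from~$v$ to~$c$ in~$I$. Put $x_v = 0$ for $v \in J \cup \{0\}$.
\item For $j \in J$, put $w_j = \max\{x_z : z \in \bar V, \ j \to z\}$.
\item Give each arc $v \to z$ the \emph{length} $w_v + x_v - x_z$. For $S \subseteq V$, let~$\rho(S)$ be the least length of a path from~$c$ to~$\bar V \ssm S$.
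\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:formula}
Let $v \in V$ and let~$t$ be a tube. For $j \in J$, we have $d_j(X_v) = -[v = j]$ and $d_j(Y_t) = [j \in t]$. For $c \in T$, the lengths of Definition~\ref{def:weights} are non-negative, and
\[
d_c(X_v) = x_v \qquad\text{and}\qquad d_c(Y_t) = \sum_{z \in t} w_z - \rho(t).
\]
\end{theorem}

The proof is given in Section~\ref{subsec:proofFormula}.

\begin{remark}
If~$G$ is undirected and $m \le 1$, then $d_c(Y_t)$ is the number of neighbors of~$c$ in~$t \ssm c$, minus $[c \subseteq t]$. For $c \not\subseteq t$, this is the compatibility degree of~\cite{MP17}. For deeper tubes, the two notions can be exponentially far apart, see Section~\ref{subsec:complete}.
\end{remark}

\subsection{Precedence relations}

\begin{definition}
\label{def:precedence}
Let $p \in T$ have root~$r$, and let $b, c$ be distinct children of~$p$. We say that~$b$ \emph{precedes}~$c$, and write $b \pre c$, if there is a tube $q \in T$ containing~$p$ such that~$c$ is a component of~$q \ssm r$ and there is a path from~$b$ to~$c$ in~$q \ssm r$. For a set~$Q$ of children of~$p$, we put
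\[
\chi(Q) = \sum_{k \ge 0} (-1)^k \, \big| \{ (c_0, \dots, c_k) \in Q^{k+1} : c_0 \pre c_1 \pre \dots \pre c_k \} \big|.
\]
\end{definition}

The relation~$\pre$ is acyclic. Indeed, given a cycle, take a step $b \pre c$ whose tube~$q$ is largest. The paths for all steps lie in~$q \ssm r$, so~$b$ and~$c$ lie in one component of~$q \ssm r$, a contradiction.

The matrix $Z_Q = ([b \pre c])_{c,b \in Q}$ is therefore nilpotent, and $\chi(Q)$ is the sum of the entries of $(\mathrm{Id} + Z_Q)^{-1}$. This is the formula by which T.~Leinster defines the Euler characteristic of a category~\cite{Lei08}.

Definition~\ref{def:precedence} completes the statement of Theorem~\ref{thm:B}, which is proved in Section~\ref{subsec:proofFan}. When its conditions hold, we call the resulting fan the \emph{denominator fan}.

\begin{corollary}
\label{cor:fan}
The denominator fan exists for all initial clusters if~$G$ is undirected, or if~$G$ has at most four vertices.
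\end{corollary}

\begin{proof}
In an undirected graph no path joins two components of a set, so~$\pre$ is empty and $\chi(Q) = |Q|$. If $|V| \le 4$, then $|Q| \le 3$. Either~$Q$ carries fewer than~$|Q|$ relations and $\chi(Q) \ge 1$, or it is a transitive triangle and $\chi(Q) = 3 - 3 + 1$.
\end{proof}

\section{Examples for specific graphs}
\label{sec:examples}

\subsection{Complete graphs}
\label{subsec:complete}

Let~$G$ be the complete undirected graph on $\{1, \dots, n\}$, with initial tubes $\{1, \dots, i\}$ for $1 \le i \le n$. For $c = \{1, \dots, i\}$, we have $r_k = i+k$ and $\gamma_k = 0$. The weights of $i+1, i+2, \dots$ are thus $1, 1, 2, 4, 8, \dots$ In particular, for $n \ge 3$ the variable $Y_{\{1\}}$ has exponent $2^{n-3}$ in the denominator of~$Y_{\{n\}}$. This exponent drops to~$1$ in any initial cluster containing $Y_{\{1\}}$ and~$Y_{\{1,n\}}$.

\subsection{A graph on five vertices}
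\label{subsec:five}

Let~$G$ have the vertices $r, a, b, c, e$, with arcs from~$r$ to $a$ and~$b$, from each of $a,b$ to each of~$c,e$, and from~$c$ and~$e$ to~$r$. Write $Y_v$ for $Y_{\{v\}}$ and take the initial cluster $(Y_a, Y_b, Y_c, Y_e, Y_V)$. Each of $a,b$ precedes each of $c,e$, so $\chi(\{a,b,c,e\}) = 4 - 4 = 0$.

The failure can also be seen directly. Expanding $Y_V = \det N$ and solving $NX = A$ gives
\begin{gather*}
Y_r = \frac{Y_V + (Y_a + Y_b)(Y_c + Y_e)}{Y_a Y_b Y_c Y_e},
\qquad
X_c = \frac{A_c + X_r}{Y_c},
\qquad
X_a = \frac{A_a + X_c + X_e}{Y_a}, \\
X_r = \frac{(A_r Y_a Y_b + A_a Y_b + A_b Y_a) Y_c Y_e + (Y_a + Y_b)(A_c Y_e + A_e Y_c)}{Y_V},
\end{gather*}
and symmetric expressions for $X_e$ and~$X_b$. The cluster $\{X_a, X_b, X_c, X_e, Y_r\}$ thus has the $\bd$-vectors
\[
(1,0,1,1,1), \quad (0,1,1,1,1), \quad (0,0,1,0,1), \quad (0,0,0,1,1), \quad (1,1,1,1,0).
\]
Hence $\bd(X_a X_b) = \bd(X_c X_e Y_r)$, which proves the first part of Theorem~\ref{thm:C}. More generally, the $k+1$ cluster monomials $(X_a X_b)^i (X_c X_e Y_r)^{k-i}$ share one $\bd$-vector. By Corollary~\ref{cor:fan}, no smaller graph has this behavior.

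\subsection{Arbitrary acyclic relations}
\label{subsec:arbitrary}

Every acyclic relation~$R$ on a finite set~$P$ is a precedence relation. List~$P$ as $c_1, \dots, c_k$ so that $c_j \mathrel{R} c_i$ implies $j > i$. Let~$G_R$ have the vertices $r$ and $c_i, s_i, t_i$ for $1 \le i \le k$, and the arcs
\[
r \leftrightarrow c_i, \qquad r \to s_i \to c_i, \qquad t_i \leftrightarrow c_i, \qquad c_j \to s_i \ \text{ whenever } c_j \mathrel{R} c_i.
\]
Let~$T_R$ consist of the singletons of~$P$, the tube $p = P \cup \{r\}$, and the tubes obtained from~$p$ by adding $s_1, t_1, s_2, t_2, \dots$ one at a time.

Consider a tube $q \supseteq p$ of~$T_R$. If $s_i \notin q$, then no arc of~$q \ssm r$ enters~$c_i$. If $t_i \in q$, then $\{c_i\}$ is not a component of~$q \ssm r$. In the remaining case, $\{c_i\}$ is a component, and the other elements of~$P$ that reach it are exactly the $c_j$ with $c_j \mathrel{R} c_i$. So the precedence relation on the children of~$p$ is~$R$. Every other tube of~$T_R$ has at most one child.

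\section{Further topics}
\label{sec:further}

\subsection{Polytopality}

The next statement is proved in Section~\ref{subsec:proofPolytopal}. Together with Corollary~\ref{cor:fan}, it gives Theorem~\ref{thm:A}.

\begin{theorem}
\label{thm:polytopal}
All denominator fans of undirected graphs are polytopal.
\end{theorem}

Suppose that $J = \varnothing$, and freeze the variables~$Y_q$ for the components~$q$ of~$V$. This deletes the coordinates~$d_q$ from all $\bd$-vectors. Since $\bd(Y_q) = -\be_q$, the result is the quotient of the denominator fan by one of its cones, that is, the normal fan of a face of our polytope.

\begin{corollary}
For any undirected graph~$G$ and any initial cluster of the frozen algebra, the $\bd$-vectors support the normal fan of a realization of the graph associahedron of~$G$.
\end{corollary}

The second part of Theorem~\ref{thm:C} follows from the next example, proved in Section~\ref{subsec:proofNonPolytopal}.

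\begin{proposition}
\label{prop:nonPolytopal}
Let~$R$ consist of two disjoint copies of the relation on $\{a_1, a_2, z, c_1, c_2, c_3\}$ whose pairs are $a_i \mathrel{R} z$ and $z \mathrel{R} c_j$. The denominator fan of~$G_R$ with respect to~$T_R$ exists and is not polytopal.
\end{proposition}

\subsection{Cluster variables}

A weak form of the denominator conjecture holds without any hypothesis, see Section~\ref{subsec:proofVariables}.

\begin{proposition}
\label{prop:variables}
For any directed graph and any initial cluster, distinct cluster variables have distinct $\bd$-vectors.
\end{proposition}

\subsection{Open problems}

We have no criterion for the polytopality of the denominator fan of a directed graph. Our method also needs the constant terms~$A_v$, so it does not cover all LP algebras with a linear seed, which O.~Daisey showed to be of finite type~\cite{Dai26}. Finally, we do not address the second question of~\cite[Section~5.5]{MP17}, on LP algebras whose denominators are compatibility degrees.

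\section{Proofs}
\label{sec:proofs}

We first turn the computation of denominators into a shortest path problem. We then recover a cluster monomial from its $\bd$-vector, proceeding from the largest initial tubes to the smallest. Each tube contributes one equation in one real unknown, and the numbers~$-\chi(Q)$ appear as its slopes.

\subsection{Denominator vectors (Theorem~\ref{thm:formula})}
\label{subsec:proofFormula}

Fix an initial variable, and write $\deg Z$ for the corresponding entry of~$\bd(Z)$. Replace this variable by $\varepsilon > 0$, and the other initial variables and the~$A_v$ by generic positive reals. Each cluster variable~$Z$ becomes a Laurent polynomial in~$\varepsilon$ with a pole of order~$\deg Z$ at~$0$. In this proof we \emph{define} $x_v = \deg X_v$ and $x_0 = 0$, and we check at the end that this agrees with Definition~\ref{def:weights}.

We use the following facts from~\cite[Chapters~2 and~6]{BP94}. A real matrix with non-positive off-diagonal entries and positive leading principal minors is a \emph{non-singular $M$-matrix}: it equals $s\,\mathrm{Id} - B$ with $B \ge 0$ of spectral radius less than~$s$. Its inverse is non-negative, and is positive if~$B$ is irreducible. If instead $B \ge 0$ is irreducible of spectral radius~$s$, then the adjugate of $s\,\mathrm{Id} - B$ is positive.

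Order~$I$ so that each root comes after the other vertices of its tube. The components of an initial segment are then tubes of~$T$, so the leading principal minors of~$N_I$ are positive. Thus~$N_I$, and likewise each~$N_q$ with $q \in T$, is a non-singular $M$-matrix. The equation $NX = A$ gives
\begin{equation}
\label{eq:solve}
(X_v)_{v \in S} = N_S^{-1} \Big( A_v + \sum_{v \to z, \; z \in V \ssm S} X_z \Big)_{v \in S} \qquad \text{for $S = I$ or $S \in T$.}
\end{equation}
With $S = I$, this shows that all~$X_v$ are positive. So no cancellation occurs in~\eqref{eq:forest}, and
\begin{equation}
\label{eq:tropical}
\deg Y_S = \max_{f \text{ forest on } S} \; \sum_{v \in S} (x_{f(v)} - x_v).
\end{equation}
If $q \in T$ has root~$r$, then $Y_q = \det N_q$ is affine in~$N_{rr}$ with slope $Y_{q \ssm r} > 0$. By induction, $N_q$ only depends on the initial variables~$Y_t$ with $t \subseteq q$.

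Suppose first that the chosen variable is~$X_j$. Then~$N_I$ does not depend on~$\varepsilon$, and~\eqref{eq:solve} shows that~$X_v$ has a positive limit for~$v \in I$. Hence $x = -\be_j$, and~\eqref{eq:tropical} gives $\deg Y_S = [j \in S]$.

From now on, the chosen variable is~$Y_c$, and $p_k, r_k$ are as in Definition~\ref{def:weights}. Call \emph{blocks} the maximal tubes of~$T$ disjoint from~$c$. Then~$V$ is the disjoint union of~$c$, the blocks, $\{r_1, \dots, r_m\}$ and~$J$, and $x$ vanishes on~$J$.

\begin{lemma}
\label{lem:blocks}
For $S \subseteq V$, let $o(S) \ge 0$ be the largest~$x_z$ over the arcs from~$S$ to $z \in \bar V \ssm S$. Then~$x$ is constant equal to~$o(b)$ on each block~$b$, and constant equal to $1 + o(c)$ on~$c$.
\end{lemma}

\begin{proof}
We apply~\eqref{eq:solve}. For a block~$b$, the matrix $N_b^{-1}$ is positive and independent of~$\varepsilon$. The matrix~$N_c$ is affine in~$\varepsilon$ and has determinant~$\varepsilon$. At $\varepsilon = 0$, it is a singular limit of $M$-matrices and is irreducible, so its adjugate is positive. Every entry of $N_c^{-1}$ thus has a simple pole.
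\end{proof}

Let $H \ge 1$ be the value of~$x$ on~$c$, and define $w_v = \max_{v \to z} (x_z - x_v)^+$, where $z$ ranges over~$\bar V$. The lengths $w_v + x_v - x_z$ are then non-negative integers, and we define~$\rho$ from them as before. They play the role of the reduced costs in J.~Edmonds' algorithm for optimum branchings~\cite{Edm67}. An arc is \emph{tight} if it has length~$0$.

By Lemma~\ref{lem:blocks}, $w$ vanishes on~$c$ and on the blocks, and all arcs inside~$c$ or inside a block are tight. The length of a closed walk is its weight. Writing $w(S) = \sum_{v \in S} w_v$, and $\ell(S)$ for the least total length of a forest on~$S$, Equation~\eqref{eq:tropical} becomes $\deg Y_S = w(S) - \ell(S)$.

\begin{lemma}
\label{lem:tight}
Every vertex has a tight path to $c \cup \{0\}$. Moreover, $\deg Y_S = w(S) - \rho(S)$ for all $S \subseteq V$.
\end{lemma}

\begin{proof}
If the first claim fails, then some non-empty $U \subseteq V \ssm c$ is strongly connected by tight arcs and is left by no tight arc. Each vertex of~$U$ either lies on a tight cycle or has no tight outgoing arc, so $w$ vanishes on~$U$. A vertex $j \in J$ with $w_j = 0$ has a tight arc to~$0$, so~$U \subseteq I$.

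Let~$q$ be the smallest tube of~$T$ containing~$U$. Its root~$r$ lies in~$U$ by~\eqref{eq:root}, and $q \ne c$. An optimal forest on~$q$ has an arc leaving~$U$, of length at least~$1$. Delete all its arcs starting in~$U$, and route $U \ssm r$ to~$r$ by tight arcs inside~$U$. This gives a forest on $q \ssm r$, so $\ell(q \ssm r) \le \ell(q) - 1$. As $w_r = 0$, we get $\deg Y_{q \ssm r} \ge \deg Y_q + 1 = 1$. This is impossible, since $Y_{q \ssm r}$ is a product of initial variables.

It remains to show that $\ell(S) = \rho(S)$. Following a forest on~$S$ from a vertex of~$c$, we end up outside~$S$, so $\ell(S) \ge \rho(S)$. Conversely, take a shortest path from~$c$ to $\bar V \ssm S$, stopped at its first vertex outside~$S$. Every vertex has a tight path to~$0$ or to the start of this path. We can thus complete the path to a forest on~$S$ using tight arcs only.
\end{proof}

Put $\lambda(z) = H - x_z$, and let~$\delta(z)$ be the distance from~$c$ to~$z$, so that $\rho(S) = \min_{z \in \bar V \ssm S} \delta(z)$. A walk $v_0 \to \dots \to v_k$ has length
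\begin{equation}
\label{eq:length}
w_{v_0} + \dots + w_{v_{k-1}} + \lambda(v_k) - \lambda(v_0).
\end{equation}
Neither~$\lambda$ nor~$\delta$ increases along a tight arc. By Lemma~\ref{lem:tight}, we get $\lambda \ge 0$. Together with~\eqref{eq:length} and the arcs from~$c$ to~$0$, this gives
\[
0 \le w_v \le \lambda(v) \le \delta(v) \quad \text{for } v \in V, \qquad \delta(0) = H, \qquad \delta(j) \ge H \quad \text{for } j \in J.
\]

\begin{lemma}
\label{lem:closed}
If $\delta(z) < H$, then~$z$ lies on a closed walk of weight~$\delta(z)$ which meets~$c$ and on which $\delta \le \delta(z)$.
\end{lemma}

\begin{proof}
Follow a shortest path from~$c$ to~$z$, and then a tight path to $c \cup \{0\}$. The latter ends in~$c$, since $\delta(0) = H$. Close the walk inside~$c$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:tight}, we only have to identify $w$, $H$ and~$x$. The values of~$w$ on~$c$, on the blocks and on~$J$ are as announced. Put $W_k = w(p_k) = w_{r_1} + \dots + w_{r_k}$. Since $\deg Y_c = -1$ and $\deg Y_{p_k} = 0$, we have
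\[
\rho(p_0) = 1 \qquad\text{and}\qquad \rho(p_k) = W_k \quad \text{for } k \ge 1.
\]
Suppose that $\rho(p_k) > \rho(p_{k-1})$. Apply Lemma~\ref{lem:closed} to a vertex $z \notin p_{k-1}$ with $\delta(z) = \rho(p_{k-1})$. The resulting closed walk has weight $\rho(p_{k-1})$ and stays in~$p_k$, so it visits~$r_k$ by~\eqref{eq:root}.

For $k = 1$, we have $w_{r_1} = \rho(p_1) \ge 1$. A strict inequality would give a closed walk of weight~$1$ through~$r_1$, which is absurd. So $w_{r_1} = 1$. A simple path from~$r_1$ to~$c$ in~$p_1$ has length $1 - \lambda(r_1) \ge 0$, and $\lambda(r_1) \ge w_{r_1}$. Hence $\lambda(r_1) = 1$.

Let $k \ge 2$. If $w_{r_k} > 0$, the closed walk above shows that $w_{r_k} + \gamma_k \le W_{k-1}$ and $\delta(r_k) \le W_{k-1}$. On the other hand, a closed walk attaining~$\gamma_k$ can be chosen to visit~$r_k$ once. Its length is then $w_{r_k} + \gamma_k \ge \delta(r_k) \ge W_{k-1}$. Therefore $w_{r_k} = (W_{k-1} - \gamma_k)^+$.

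The closed walks of Lemma~\ref{lem:closed} avoid~$J$, so they stay in the component~$p_m$ of~$I$. Hence $H = \rho(p_m) = \max(1, W_m)$.

Finally, let $v \in I$. If $w_v = 0$, the arc $v \to 0$ has length~$x_v$, so $x_v \ge 0$. If $w_v > 0$, then~$v$ is some~$r_k$, and the bounds above give $\lambda(v) \le H$, so again $x_v \ge 0$. By~\eqref{eq:length}, we have $\lambda(v) \le \eta_v$. If $x_v > 0$, a tight path from~$v$ avoids $J \cup \{0\}$, so Lemma~\ref{lem:tight} gives a tight path to~$c$ in~$I$, and $\lambda(v) = \eta_v$. Thus $x_v = (H - \eta_v)^+$.
\end{proof}

\subsection{Local equations}
\label{subsec:local}

We keep the notations above. The precedence relation enters through the following lemma.

\begin{lemma}
\label{lem:siblings}
Assume that $m \ge 1$, and let $b \ne c$ be a child of~$p_1$. Then~$\lambda$ equals~$0$ on~$b$ if $b \pre c$, and~$1$ otherwise.
\end{lemma}

\begin{proof}
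A simple path from~$b$ to~$r_1$ in~$p_1$ has length $1 - \lambda(b)$, so $\lambda(b) \in \{0,1\}$. Let $n \ge 1$ be the largest index such that~$c$ is a component of $p_n \ssm r_1$. Then $b \pre c$ if and only if~$b$ reaches~$c$ in $p_n \ssm r_1$.

For $2 \le k \le n$, every closed walk in~$p_k$ meeting~$c$ and~$r_k$ visits~$r_1$. So $\gamma_k \ge 1$, and $w_{r_k} = 0$ by induction. Thus~$w$ vanishes on $p_n \ssm r_1$. If $b \pre c$, a path from~$b$ to~$c$ in this set has length $-\lambda(b)$, so $\lambda(b) = 0$.

We now claim that $\lambda(r_k) \ge 1$ for all $k > n$. By maximality of~$n$ and by~\eqref{eq:root}, some closed walk in $p_{n+1} \ssm r_1$ meets~$c$ and~$r_{n+1}$. So $\gamma_{n+1} = 0$ and $\lambda(r_{n+1}) \ge w_{r_{n+1}} = 1$. Note also that each of $r_1, r_{n+1}$ is reached from~$c$ by a path whose other vertices have weight~$0$. For $k > n+1$, take a simple path from~$c$ to~$r_k$ in~$p_k$. If it visits both~$r_1$ and~$r_{n+1}$, replace its part up to the later of the two by such a path. The resulting walk misses one of these two vertices and repeats no vertex of positive weight. Hence
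\[
W_{k-1} \le \delta(r_k) \le W_{k-1} - 1 + \lambda(r_k),
\]
which proves the claim.

If $\lambda(b) = 0$, then $\lambda$ vanishes on a tight path from~$b$ to $c \cup \{0\}$. This path avoids $0$, $J$, $r_1$ and all~$r_k$ with $k > n$. Its union with~$p_1$ is a tube, which lies in~$p_n$ by~\eqref{eq:root}. So $b \pre c$.
\end{proof}

Let $D : \R^V \to \R^{J \sqcup T}$ be the map which is linear on each cone of the design nested fan and sends~$\bg(Z)$ to~$\bd(Z)$ for each cluster variable~$Z$. By Theorem~\ref{thm:formula}, we have $D_j(g) = g_j$ for $j \in J$.

For $c \in T$ and $1 \le i \le H$, put $B_i = \{z : \delta(z) < i\}$. This is a tube by Lemma~\ref{lem:closed}. It contains every block that it meets, and $B_1 = c$. Since $\rho(t)$ is the number of indices~$i$ with $B_i \subseteq t$, we get
\begin{equation}
\label{eq:D}
D_c(g) = \sum_{v \in V} \big( x_v \, g_v^- + w_v \, g_v^+ \big) - \sum_{i=1}^H \mu_{B_i}(g).
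\end{equation}
Indeed, both sides are linear on each cone and agree on the rays.

If~$c$ is a maximal tube of~$T$, then $H = 1$ and this reads
\begin{equation}
\label{eq:top}
D_c = u_c + \sum_{b} u_b^+ + \sum_{j \in J} w_j \, g_j^+,
\end{equation}
where~$b$ ranges over the other components of~$I$ that reach~$c$ in~$I$.

Now let $p \in T$ have root~$r$ and a non-empty set~$P$ of children. The \emph{outer data} of~$p$ are the numbers~$g_j$ for~$j \in J$, the numbers~$g_v$ for the roots~$v$ of the tubes of~$T$ strictly containing~$p$, and the numbers~$u_b$ for the maximal tubes~$b$ of~$T$ disjoint from~$p$.

Fix $c \in P$, so that $p = p_1$ and $r = r_1$. By~\eqref{eq:length} and Lemma~\ref{lem:siblings}, we have $\delta(r) = 1$ and $\delta \le 2$ on~$p$. So $B_i \supseteq p$ for $i \ge 3$, and
\[
K_c = (H-1) \, \pi_p + \sum_{v \in V \ssm p} \big( x_v \, g_v^- + w_v \, g_v^+ \big) - \sum_{i = 3}^H \mu_{B_i}
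\]
only depends on~$u_p$ and on the outer data. If $H \ge 2$, then~$B_2$ contains~$r$, and $B_2 \not\subseteq p$ because $\rho(p) = 1$. In this case, let~$E_c$ be the set of children of~$p$ contained in~$B_2$, and put $\kappa_c = \min\{g_v^+ : v \in B_2 \ssm p\}$. If $H = 1$, put $E_c = \{c\}$ and $\kappa_c = 0$. In both cases $c \in E_c$, and $\kappa_c \ge 0$ only depends on the outer data.

With $y_c = D_c - K_c$, Equation~\eqref{eq:D} and Lemma~\ref{lem:siblings} give
\begin{equation}
\label{eq:S1}
y_c = u_c + g_r^+ + \sum_{b \pre c} u_b^+ - \beta_c, \qquad \text{where } \beta_c = \min\Big( \kappa_c, \; g_r^+, \; \min_{b \in E_c} u_b^- \Big).
\end{equation}
The definition of~$u_p$ gives one more equation:
\begin{equation}
\label{eq:S2}
u_p = g_r^- + \sum_{c \in P} u_c^+ - \min\Big( g_r^+, \; \min_{c \in P} u_c^- \Big).
\end{equation}

\subsection{Denominator fans (Theorem~\ref{thm:B})}
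\label{subsec:proofFan}

\begin{lemma}
\label{lem:system}
Fix $\kappa \in \R_{\ge 0}^P$. Regard~\eqref{eq:S1} and~\eqref{eq:S2} as a system in the real unknowns~$g_r$ and~$(u_c)_{c \in P}$, with parameters~$y \in \R^P$ and~$u_p \in \R$. It always has a solution. The solution is unique for all parameters if and only if $\chi(Q) > 0$ for all non-empty $Q \subseteq P$.
\end{lemma}

\begin{proof}
\emph{Step 1: for fixed~$g_r$, the equations~\eqref{eq:S1} have a unique solution.}
Put
\[
\sigma_c = y_c - g_r^+ - \sum_{b \pre c} u_b^+,
\]
so that~\eqref{eq:S1} reads $u_c - \beta_c = \sigma_c$. We have $\beta_c \ge 0$, and $\beta_c = 0$ when $u_c \ge 0$. So~\eqref{eq:S1} is equivalent to
\[
u_c^+ = \sigma_c^+ \qquad\text{and}\qquad u_c^- + \beta_c = \sigma_c^-.
\]
As~$\pre$ is acyclic, the first equations determine all~$u_c^+$ and~$\sigma_c$ recursively.

The second equations read $a + \beta(a) = \sigma^-$ in the unknown $a = (u_c^-)_{c \in P}$. By Brouwer's theorem, the map $a \mapsto (\sigma^- - \beta(a))^+$ has a fixed point in $\prod_c [0, \sigma_c^-]$. It is a solution, since $a_c = 0$ forces $\beta_c(a) = 0$. Suppose that $a \ne a'$ are two solutions. Among the children with $a_c \ne a'_c$, choose~$c$ minimizing $\min(a_c, a'_c)$, say with $a_c < a'_c$. Then $\min(a_b, a_c) = \min(a'_b, a_c)$ for all~$b$. As $c \in E_c$, this gives $\beta_c(a) \le \beta_c(a')$, and so $a_c + \beta_c(a) < a'_c + \beta_c(a')$, a contradiction.

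Being unique and locally bounded, the solution depends continuously on~$g_r$.

\smallskip
\emph{Step 2: the remaining equation.}
Let $\varphi(\tau)$ be the right hand side of~\eqref{eq:S2} at the solution of Step~1 for $g_r = \tau$. Put $\tau_0 = \max_c y_c^+$. There are three ranges.
\begin{itemize}
\item For $\tau \le 0$, we have $\varphi(\tau) = \varphi(0) - \tau$.
\item For $0 < \tau < \tau_0$, the set $Q = \{c : \sigma_c > 0\}$ is non-empty, and $\varphi(\tau) = \sum_{c \in Q} u_c$. The~$\sigma_c$ are piecewise linear in~$\tau$. On an interval where~$Q$ is constant, we have $(\mathrm{Id} + Z_Q) \, u_Q = y_Q - \tau \one_Q$, so that $\varphi$ has slope~$-\chi(Q)$.
\item For $\tau \ge \tau_0$, all~$u_c^+$ vanish, and $\varphi(\tau) = -s$ with $s = \min(\tau, \min_c u_c^-)$. We have $\tau \ge s$ and $\tau - y_c = u_c^- + \beta_c \ge s + \min(\kappa_c, s)$ for all~$c$. By definition of~$s$, one of these inequalities is an equality. Hence
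\begin{equation}
\label{eq:last}
\tau = s + \max_{c \in P} \big( y_c + \min(\kappa_c, s) \big)^+.
\end{equation}
The right hand side is an increasing bijection from $[0,\infty)$ to $[\tau_0, \infty)$. So~$\varphi$ decreases strictly to~$-\infty$ on this range.
\end{itemize}
Thus~$\varphi$ is continuous and goes from $+\infty$ to $-\infty$, which gives existence. If all $\chi(Q)$ are positive, then~$\varphi$ is strictly decreasing, which gives uniqueness.

Suppose instead that $\chi(Q) \le 0$ for some non-empty~$Q$. Take $g_r = 1$, with $u_c = 1$ for $c \in Q$ and $u_c = -1$ for $c \notin Q$, and define~$y$ by~\eqref{eq:S1}. Near $\tau = 1$, we have $\sigma_c > 0$ on~$Q$ and $\sigma_c < 0$ elsewhere, so~$\varphi$ has slope $-\chi(Q) \ge 0$ there. It is therefore not injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We solve $D(g) = d$ for a given real vector~$d$. First, $g_j = d_j$ for $j \in J$. Next, reachability between the components of~$I$ is acyclic, so~\eqref{eq:top} determines~$u_c$ for all maximal tubes~$c$ of~$T$.

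We then treat the tubes $p \in T$ by decreasing size. When we reach~$p$, both~$u_p$ and the outer data of~$p$ are known. If $p = \{v\}$, we put $g_v = -u_p$. Otherwise~$y$ and~$\kappa$ are known, and we choose a solution of the system of Lemma~\ref{lem:system}.

At the end we have a vector~$g$. By~\eqref{eq:S2} and induction on~$|p|$, the chosen numbers~$u_p$ are the values~$u_p(g)$, and so $D(g) = d$. Conversely, each preimage of~$d$ arises from exactly one sequence of choices. Therefore~$D$ is always surjective, and it is injective if~(iii) holds.

Suppose that~(iii) fails at~$p$. Fix~$g$ outside~$p$, which fixes~$\kappa$. Choose parameters for which the system has two solutions, and complete~$g$ inside~$p$ so that it realizes one of them. When we solve for $d = D(g)$, both solutions are available at~$p$, and each extends to a preimage. So~$D$ is not injective.

Thus~(iii) holds if and only if~$D$ is bijective, which is a restatement of~(i) and implies~(ii). Finally, suppose that~$D$ is not injective. Then for two cones $C, C'$ of the design nested fan, the rational cone $\{(g,g') \in C \times C' : D(g) = D(g')\}$ is not contained in the diagonal. It has an integer point off the diagonal, so~(ii) fails.
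\end{proof}

\subsection{Polytopality (Theorem~\ref{thm:polytopal})}
\label{subsec:proofPolytopal}

Let~$G$ be undirected. Then~$\pre$ is empty, and so is the sum over~$b$ in~\eqref{eq:top}. We also have $E_c = \{c\}$. Indeed, a path from~$c$ to another child~$b$ of~$p$ passes through a neighbor~$v \notin b \cup c$ of~$c$. Lemma~\ref{lem:blocks} gives $\lambda(v) \ge 1$, and the arc from~$v$ back to~$c$ gives $w_v \ge \lambda(v)$. Since $\lambda(b) = 1$, the path has length at least~$2$.

We construct a list of functions $f_1, \dots, f_L$ on~$\R^V$ with two properties:
\begin{enumerate}[(a)]
\item each~$f_k$ is linear on every cone of the design nested fan,
\item each~$f_k$ is a maximum of finitely many linear combinations of $f_1, \dots, f_{k-1}$ and of the coordinates of~$D$.
\end{enumerate}
During the construction, a function is \emph{known} if it is a linear combination of the coordinates of~$D$ and of the functions listed so far. We only list functions of the form $\pi_t$ or $\pm\mu_t$ for tubes~$t$, including $g_v^+ = \mu_{\{v\}}$, so that~(a) is automatic.

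First list $g_j^+ = \max(0, D_j)$ for $j \in J$. By~\eqref{eq:top}, the function~$u_c$ is now known for each maximal tube~$c$. List $\pi_c = \max(0, u_c)$, which makes~$\mu_c$ known as well.

Then treat the tubes~$p \in T$ with $|p| \ge 2$ by decreasing size. On reaching~$p$, the positive and negative parts of~$u_p$ and of all outer data are known. We proceed in three steps.
\begin{enumerate}
\item For each child~$c$ and each $2 \le i \le H$, list $-\mu_{B_i \cup p}$, which is a maximum of known functions. Now $y_c$ and $\nu_c = \min(\kappa_c, \mu_p)$ are known.
\item List $\theta = g_r^+$. Property~(b) follows from the identity
\[
\theta = \mu_p + \max_{\varnothing \ne Q \subseteq P} \frac{1}{|Q|} \Big( \sum_{c \in Q} (y_c + \nu_c) - \pi_p \Big)^+.
\]
If $\mu_p > 0$, then $\pi_p = 0$ and this identity is~\eqref{eq:last}. If $\mu_p = 0$, then all~$\nu_c$ vanish and $\pi_p = g_r^- + \sum_c (y_c - \theta)^+$. So the right hand side is at most~$\theta$, and equals~$\theta$ if $\theta = 0$. If $\theta > 0$, then some child has $\mu_c = 0$ and hence $y_c \ge \theta$. The set $Q = \{c : y_c \ge \theta\}$ then gives equality.
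\item For each child~$c$, list $\pi_c = \max(0, y_c - \theta)$. Now $g_r^- = \pi_p - \sum_c \pi_c$ and $\xi_c = \pi_c + \theta - y_c$ are known. Equation~\eqref{eq:S1} reads $\mu_c + \min(\kappa_c, \theta, \mu_c) = \xi_c$, so
\[
\mu_c = \max(\xi_c/2, \; \xi_c - \theta, \; \xi_c - \kappa_c).
\]
Since~$\kappa_c$ is a minimum of known functions, we can list~$\mu_c$.
\end{enumerate}
At the end, every coordinate~$g_v$ is known.

Let~$f_{L+1}$ be linear on the cones and strictly convex across the walls of the design nested fan. Each function $\tilde f_k = f_k \circ D^{-1}$ is linear on the cones of the denominator fan. Consider a wall of this fan, and let~$\Omega$ be the union of the two maximal cones containing it.

If $\tilde f_1, \dots, \tilde f_L$ are linear on~$\Omega$, then so is~$D^{-1}$, because all~$g_v$ are known. In this case $\tilde f_{L+1}$ is strictly convex across the wall. Otherwise, let~$\tilde f_k$ be the first function that is not linear on~$\Omega$. By~(b), it is a maximum of linear functions on~$\Omega$, so it is strictly convex across the wall.

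In both cases, the first function that bends along the wall is strictly convex across it. Hence $\sum_{k=1}^{L+1} \alpha^k \tilde f_k$ is strictly convex across all walls for small $\alpha > 0$. \qed

\subsection{A non-polytopal fan (Proposition~\ref{prop:nonPolytopal})}
\label{subsec:proofNonPolytopal}

Let~$Q$ be a non-empty subset of one copy of the relation. If $z \notin Q$, then $\chi(Q) = |Q|$. If~$Q$ consists of~$z$, of~$k$ elements~$a_i$ and of~$l$ elements~$c_j$, then $\chi(Q) = 1 + kl$. As~$\chi$ is additive over the two copies, the denominator fan exists by Theorem~\ref{thm:B}.

Let $p = P \cup \{r\}$ be as in Section~\ref{subsec:arbitrary}, and write $\bar Y_U = Y_{p \ssm U}$ for $\varnothing \ne U \subseteq P$. Consider the cluster variables $X_r$, $X_c$, $Y_c$ and~$\bar Y_U$, where $c \in P$. Their vectors~$\bg$ vanish outside~$p$ and satisfy $\mu_p = 0$. For them, $\kappa_c$ vanishes, while~$K_c$ and the coordinates~$D_q$ with $q \supseteq p$ are fixed multiples of~$\pi_p$. Their $\bd$-vectors are thus the images under one linear map of the vectors $(\pi_p; y)$. By~\eqref{eq:S1}, these are
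\[
X_r : (1; 0), \qquad X_c : \Big( 1; \ \be_c + \sum_{c \pre b} \be_b \Big), \qquad Y_c : (0; -\be_c), \qquad \bar Y_U : (0; \one_U).
\]
Mark the second copy with primes, and put $\Lambda = \{z, c_1, c_2, c_3\}$ and $U = \Lambda \cup \{a'_1, a'_2, z'\}$. In each line below, the two monomials have the same $\bd$-vector. The right one is a cluster monomial and the left one is not:
\begin{align*}
X_z^3 \, Y_z & \;\sim\; X_{c_1} X_{c_2} X_{c_3} \, \bar Y_\Lambda^2, \\
X_{a'_1} X_{a'_2} \, \bar Y_\Lambda^2 & \;\sim\; X_z X_{z'} \, Y_{c'_1} Y_{c'_2} Y_{c'_3} \, \bar Y_U, \\
X_r^3 \, \bar Y_U & \;\sim\; X_{a'_1} X_{a'_2} X_z \, Y_{z'}, \\
X_{c_1} X_{c_2} X_{c_3} \, Y_{c_1} Y_{c_2} Y_{c_3} & \;\sim\; X_r^3.
\end{align*}
Suppose that the fan is polytopal, and take~$\omega$ as in Section~\ref{subsec:fans}. For a monomial~$M$, let~$\hat\omega(M)$ be the sum of $\omega(\bd(Z))$ over its factors~$Z$, with multiplicity. In each line, $\hat\omega$ is strictly larger on the left. Adding the four inequalities and cancelling common terms gives
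\[
\hat\omega(X_z \, Y_z \, Y_{c_1} Y_{c_2} Y_{c_3}) > \hat\omega(X_{z'} \, Y_{z'} \, Y_{c'_1} Y_{c'_2} Y_{c'_3}).
\]
Exchanging the two copies gives the opposite inequality, a contradiction. \qed

\subsection{Cluster variables (Proposition~\ref{prop:variables})}
\label{subsec:proofVariables}

We run the procedure from the proof of Theorem~\ref{thm:B}, knowing that $g = \bg(Z)$ for some cluster variable~$Z$. It suffices to see that only one choice is possible at each tube~$p$. We have $u_p \in \{-1, 0, 1\}$.
\begin{itemize}
\item If $u_p = -1$, then $g = 1$ on~$p$.
\item If $u_p = 1$, then $Z = X_v$ with $v \in p$. Either $v = r$ and $y = 0$, or~$v$ lies in a child~$b$ and~$y$ is the characteristic vector of $\{b\} \cup \{c : b \pre c\}$. By acyclicity, this set determines~$b$.
\item If $u_p = 0$, then~$g$ takes values in~$\{0,1\}$ on~$p$ and is not identically~$1$ there. If $g_r = 0$, then all~$y_c$ are non-positive. If $g_r = 1$, then some child has $u_c = 0$ and so $y_c = 1$. Thus~$y$ determines~$g_r$, and Step~1 of Lemma~\ref{lem:system} determines the~$u_c$. \qed
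\end{itemize}

\end{document}
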